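\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsa}{\lessapprox}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]

\title[Vorticity and breakdown]{Vorticity and breakdown in incompressible
elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks[2]

\begin{document}
\begin{abstract}
A continuation criterion involving only the vorticity is proved for
incompressible neo--Hookean elastodynamics in any dimension $n\geq 2$. A smooth
solution persists as long as its vorticity lies in $L^q_tL^\infty_x$ for some
$q>1$. No bound on the deformation gradient or its derivatives is assumed.
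\end{abstract}
\maketitle

\section{Introduction}
Let $y\mapsto x=X(t,y)$ be a family of volume preserving diffeomorphisms of
$\R^n$, $n\geq 2$, describing the motion of an incompressible elastic body.
Write $D,\Delta$ for the gradient and Laplacian in $y$, and $\nabla$ for the
gradient in $x$. For a neo--Hookean material the equations of motion are
\begin{equation}\tag{E}\label{eq:E}
\partial_t^2X-\Delta X=-\nabla p,\qquad \det DX=1 .
\end{equation}
The velocity $u=\partial_tX$ and the columns $F_k$ of the deformation gradient
$F=DX$, viewed as functions of $(t,x)$, are divergence free and satisfy
\begin{equation}\label{eq:euler}
u_t+u\cdot\nabla u+\nabla p=\sum_kF_k\cdot\nabla F_k,\qquad
(F_k)_t+u\cdot\nabla F_k=F_k\cdot\nabla u .
\end{equation}
This system is also known as the inviscid Oldroyd model, or ideal viscoelastic
flow. We call a solution smooth if $X-\mathrm{id}$ and $p$ are $C^\infty$ in $t$
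with values in $H^\infty=\bigcap_sH^s(\R^n)$. Small, localized data give global
solutions for $n=3$ and $n=2$, see \cite{ST,Lei}. Here the data may be large.

For the Euler equations, Beale, Kato and Majda \cite{BKM} showed that breakdown
is controlled by the maximum of the vorticity $\omega=\nabla u-(\nabla u)^T$. Hu
and Hynd \cite{HH} proved an analogue for \eqref{eq:euler} with $n=3$: the
solution continues past $T$ provided that
\begin{equation}\label{eq:HH}
\int_0^T\Big(\|\omega\|_{L^\infty}+\sum_k\|\curl F_k\|_{L^\infty}\Big)dt<\infty .
\end{equation}
This parallels the criterion of Caflisch, Klapper and Steele \cite{CKS} for
ideal magnetohydrodynamics. Since $F$ is determined by the history of $u$, one
may ask whether the terms with $F$ can be dropped, so that the vorticity alone
controls breakdown.

Earlier criteria in terms of the velocity use either dissipation or an extra
derivative. With viscosity, $\nabla u\in L^1_tL^\infty_x$ suffices for the
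Oldroyd model \cite{Yuan}, see \cite{HW} for the compressible case, and the
vorticity suffices for viscous, resistive magnetohydrodynamics \cite{CMZ}. For
ideal magnetohydrodynamics, Cobb and Fanelli \cite{CF} use
$\nabla^2u\in L^1_tL^\infty_x$. The second derivative enters when the transport
equation is differentiated, and the same loss occurs in \eqref{eq:euler}. We are
not aware of an earlier criterion for \eqref{eq:E} involving only first
derivatives of $u$, even with the full gradient assumed bounded.

The following theorem shows that the vorticity does control breakdown.

\begin{thm}\label{thm:main}
Let $n\geq2$ and let $X$ be a smooth solution of \eqref{eq:E} whose maximal
interval of existence $[0,T)$ is finite. Then
\begin{equation}\label{eq:main}
\int_0^T\|\omega(t)\|_{L^\infty}^q\,dt=\infty\qquad\text{for every }q>1 .
\end{equation}
Moreover, one or both of the following statements is true:
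\begin{enumerate}
\item\label{point:L1} $\int_0^T\|\omega(t)\|_{L^\infty}\,dt=\infty$,
\item\label{point:holder}
$\limsup_{t\nearrow T}\|u(t)\|_{C^\alpha_x}=\infty$ for every $\alpha\in(0,1)$.
\end{enumerate}
\end{thm}

\begin{remark}
Equation \eqref{eq:E} is invariant under $X\mapsto\lambda X(t/\lambda,y/\lambda)$.
The $L^q_tL^\infty_x$ norm of $\omega$ is invariant when $q=1$, so
\eqref{eq:main} covers all subcritical exponents. In particular
$(T-t)^b\|\omega(t)\|_{L^\infty}$ is unbounded for each $b<1$. At the endpoint
$q=1$ the theorem replaces the terms $\curl F_k$ in \eqref{eq:HH} by an
arbitrarily weak H\"older bound on $u$. We do not prove that point
\ref{point:L1} always holds.
\end{remark}

The idea of the proof comes from Andersson's work \cite{A} on constant mean
curvature foliations of vacuum spacetimes. There the time derivative of the
metric is assumed bounded, and so it disappears when one rescales to the
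smallest length in the solution. What remains is a static solution, which is
flat by a Liouville theorem of Anderson \cite{An}. This contradicts the choice
of scale.

In our problem the role of the metric is played by the accumulated rotation
$\psi=\int_{t_0}^t\omega\,dt$, integrated along particle paths. Let
$\lambda^{-1}$ be the smallest length in the solution, measured by a high
Sobolev norm. At this scale the time derivatives of $\psi$ are negligible, and
up to terms which obey a Gronwall inequality, $\psi$ solves a static system
\begin{equation}\label{eq:static-model}
\Delta\psi=O(|D\psi|^2).
\end{equation}
For $t_0$ near $T$ the function $\psi$ is uniformly small, and small solutions
of \eqref{eq:static-model} with $D\psi\in L^r$ are constant. Hence $X$ is almost
affine at the scale $\lambda^{-1}$. An energy estimate then shows that such a
solution cannot have reached this scale.

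A bound on $\omega$ does not bound $F$, so unlike \cite{A} we cannot pass to a
limit. We only know that $|F|\lesssim\lambda^{C\eps}$, where
$\eps\geq\int_{t_0}^T\|\omega\|_{L^\infty}dt$. We therefore use a quantitative
form of the Liouville theorem, whose constants do not depend on $F$. It gains a
fixed power of $\lambda$, which pays for all later losses. The energy estimate
relies on the null structure of \eqref{eq:E} in material coordinates, which has
been used for small data in \cite{Ebin,Lei} and for rough data in \cite{AK}.
Differentiating in time only, and recovering space derivatives from the
equation, is a classical device, see for example \cite{DH}.

\section{Preliminaries}
We use $X$ to identify functions of $(t,x)$ with functions of $(t,y)$. Since $X$
preserves volume, integrals and $L^r$ norms are the same in both variables. From
now on $\partial_0=\partial_t$ is taken at fixed $y$, and
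$\partial_k=\partial/\partial y^k$, $1\leq k\leq n$. The index $\mu$ runs over
$0,\dots,n$, and $\partial$ denotes any $\partial_\mu$. For a string $\beta$ of
such indices, $\partial^\beta$ is the corresponding derivative, of order
$|\beta|$. We write $w^{(a)}=\partial_t^aw$.

The operators $\nabla$, $\Div$, and the orthogonal projection $\Pi$ onto
gradients always refer to $x$. Thus $\nabla w=(Dw)F^{-1}$ for a vector field
$w$, and $\Pi$ is bounded on $L^r$, $1<r<\infty$, with norm independent of the
solution. For the facts we use about singular integrals, maximal functions and
Littlewood--Paley theory, see \cite{Stein,BCD}.

Put
$$
Y=(u,F-I),\qquad f=\partial_t^2X-\Delta X=-\nabla p .
$$
The entries of $F^{-1}$ are polynomials in $Y$. Since $\int u\cdot f=0$, the
norm $\|Y(t)\|_{L^2}$ is constant. By the standard local theory for
\eqref{eq:euler}, which is symmetric hyperbolic apart from the pressure, a smooth
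solution continues past $T<\infty$ if $\nabla u$ and $\nabla F$ are bounded on
$[0,T)\times\R^n$, cf. \cite{HH}.

\subsection{The structure equations}
Define
$$
V_\mu=\nabla\partial_\mu X=(\partial_\mu F)F^{-1},\qquad
\Omega_\mu=V_\mu-V_\mu^T ,
$$
and let $V=(V_0,\dots,V_n)$. Then $V_0=\nabla u$, $\Omega_0=\omega$ and
$V_k=\nabla F_k$. We have $\tr V_\mu=\partial_\mu\log\det F=0$, so the
Calder\'on--Zygmund inequality in $x$ gives
\begin{equation}\label{eq:CZ}
\|V_\mu\|_{L^r}\leq C(n,r)\|\Omega_\mu\|_{L^r},\qquad 2\leq r<\infty .
\end{equation}
Differentiating the definition of $V_\mu$, we find
\begin{align*}
\partial_tV_k-\partial_kV_0&=V_0V_k-V_kV_0,\\
\partial_tV_0-\sum_k\partial_kV_k&=-\nabla^2p-V_0^2+\sum_kV_k^2 .
\end{align*}
The pressure drops out of the antisymmetric parts. With $C=C(n)$, this gives
\begin{subequations}
\begin{align}
|\partial_t\Omega_k-\partial_k\omega|&\leq C|V_0||V|,\label{eq:curl}\\
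\Big|\partial_t\omega-\sum_k\partial_k\Omega_k\Big|&\leq C|V|^2 .\label{eq:div}
\end{align}
\end{subequations}
The field $\partial_tu-V_0u$ is divergence free, and $\Delta X=\sum_kV_kF_k$.
Hence
\begin{equation}\label{eq:f}
f=\Pi f=\Pi\Big(V_0u-\sum_kV_kF_k\Big).
\end{equation}

We need a similar formula for the derivatives of $f$. Let $d_l$ be the $l$-th
differential of the determinant at the identity matrix. It vanishes for $l>n$,
and in terms of the antisymmetrized Kronecker symbol,
\begin{align*}
d_l(\nabla w_1,\dots,\nabla w_l)
&=\delta^{j_1\dots j_l}_{i_1\dots i_l}\,
\nabla_{j_1}w_1^{i_1}\cdots\nabla_{j_l}w_l^{i_l}\\
&=\nabla_{j_1}\big(\delta^{j_1\dots j_l}_{i_1\dots i_l}\,w_1^{i_1}\,
\nabla_{j_2}w_2^{i_2}\cdots\nabla_{j_l}w_l^{i_l}\big).
\end{align*}
Apply $\partial^\beta$ to $\det F=1$, using $\det(F+H)=\det(I+HF^{-1})$. The
result is
\begin{equation}\label{eq:R}
\Div\partial^\beta X
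=-\sum d_l(\nabla\partial^{\gamma_1}X,\dots,\nabla\partial^{\gamma_l}X)
=-\Div R_\beta ,
\end{equation}
where
\begin{equation}\label{eq:Rdef}
R_\beta=\sum\partial^{\gamma_1}X*\nabla\partial^{\gamma_2}X*\dots*
\nabla\partial^{\gamma_l}X .
\end{equation}
The sums are over the partitions of $\beta$ into $l$ nonempty blocks,
$2\leq l\leq n$, and $*$ denotes a contraction with constant coefficients. As
$d_l$ is symmetric, we are free to choose, in each term, which block is called
$\gamma_1$.

Next apply $\partial^\beta$ to $F^Tf=-Dp$ and multiply by $F^{-T}$. This gives
\begin{equation}\label{eq:S}
\partial^\beta f=-\nabla\partial^\beta p-S_\beta,\qquad
S_\beta=\sum(\nabla\partial^\gamma X)^T\partial^{\gamma'}f ,
\end{equation}
where the sum is over the splittings of $\beta$ into $\gamma,\gamma'$ with
$\gamma$ nonempty. Now \eqref{eq:R} determines $\Pi\partial^\beta f$, and
\eqref{eq:S} determines $(1-\Pi)\partial^\beta f$. We obtain
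\begin{equation}\label{eq:fbeta}
\partial^\beta f=-\Pi\Big(R_{\beta00}-\sum_kR_{\beta kk}\Big)-(1-\Pi)S_\beta .
\end{equation}

\subsection{Two inequalities}
The first lemma is the quantitative Liouville theorem for
\eqref{eq:static-model}. The role of smallness in $L^\infty$ for elliptic systems
with quadratic growth is well known \cite{HiW}. The proof uses Hedberg's method
\cite{Hed} of choosing a scale at each point.

\begin{lemma}\label{lem:static}
Let $4\leq r<\infty$, and let $\psi,g_k,h\in H^\infty$ satisfy
$\Delta\psi=\sum_k\partial_kg_k+h$. Then
$$
\|D\psi\|_{L^r}\leq C(n,r)\big(\|g\|_{L^r}
+\|\psi\|_{L^\infty}^{1/2}\|h\|_{L^{r/2}}^{1/2}\big).
$$
\end{lemma}

\begin{proof}
Let $v=D\Delta^{-1}\sum_k\partial_kg_k$ and $w=D\psi-v$. The
Calder\'on--Zygmund inequality in $y$ gives $\|v\|_{L^r}\leq C\|g\|_{L^r}$ and
$\|Dw\|_{L^{r/2}}\leq C\|h\|_{L^{r/2}}$. Let $M$ be the maximal operator in $y$.
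The mean of $w$ over the ball of radius $\rho$ about $y$ differs from $w(y)$ by
at most $C\rho\,M(Dw)(y)$. By the divergence theorem, the mean of $D\psi$ over
this ball is at most $C\rho^{-1}\|\psi\|_{L^\infty}$. Optimizing in $\rho$, we get
$$
|w|\leq Mv+C\big(\|\psi\|_{L^\infty}M(Dw)\big)^{1/2},
$$
and the lemma follows from the maximal theorem.
\end{proof}

Let $J$ be a compact interval with $\tau\leq|J|\leq2\tau$, and write
$\|\cdot\|_{s,r}$ for the norm of $L^s(J;L^r(\R^n))$. The second lemma collects
inequalities of Landau and Gagliardo--Nirenberg type on $J\times\R^n$.

\begin{lemma}\label{lem:interp}
Let $w\in C^\infty(J;H^\infty)$, $N\geq n+4$, $A\geq1$, $B\geq2$, and suppose that
$\|\partial^\beta w\|_{\infty,2}\leq B$ for $|\beta|=0$ and $|\beta|=N$. The
following hold with $C=C(n,N,\tau)$.
\begin{enumerate}
\item[(a)] For $|\beta|\leq N$ and $0<\rho\leq1$,
$$
\|\partial^\beta w\|_{\infty,2}\leq
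C\big(\rho^{-|\beta|}\|w\|_{\infty,2}+\rho^{N-|\beta|}B\big).
$$
\item[(b)] If $\|w\|_{\infty,\infty}\leq A$, then
$\|\partial^\beta w\|_{\infty,\infty}\leq CAB^{|\beta|/(N-n)}$ for
$1\leq|\beta|\leq3$.
\item[(c)] If $\|w\|_{s,\infty}\leq A$, where $s\in\{1,\infty\}$, then for
$|\beta|\leq N$ and $\theta=|\beta|/N$,
$$
\|\partial^\beta w\|_{s/(1-\theta),\,2/\theta}\leq CA^{1-\theta}B^\theta\log B .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Taylor's formula of order $N$ at the points $(t,y)+\rho z$. Here
$z$ runs over a fixed small grid which determines polynomials of degree less
than $N$, and which points into the longer component of $J\setminus\{t\}$. Solve
for the Taylor coefficients and take $L^2$ norms in $y$.

By (a), all derivatives of order at most $N$ are bounded by $CB$ in
$L^\infty_tL^2_y$. Extend $w$ to $\R^{1+n}$ by higher order reflection and a
cutoff in $t$. This preserves all the assumed bounds up to a constant. Let
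$w=\sum_{k\geq0}w_k$ be the Littlewood--Paley decomposition in $(t,y)$. Then
\begin{equation}\label{eq:blocks}
\|\partial^\beta w_k\|_{s,\infty}\leq C2^{k|\beta|}A,\qquad
\|\partial^\beta w_k\|_{\infty,2}\leq C2^{k(|\beta|-N)}B .
\end{equation}
For (b), use the first bound, with $s=\infty$, when $2^k\leq B^{1/(N-n)}$. For
the remaining $k$, use the second bound and Bernstein's inequality in $y$, which
costs $2^{kn/2}$.

In (c) we may assume $0<\theta<1$. By \eqref{eq:blocks} and H\"older's
inequality, each $\partial^\beta w_k$ has norm at most $CA^{1-\theta}B^\theta$.
We use this for $k\leq2\log_2B$. For larger $k$, Bernstein's inequality gives
$$
\|\partial^\beta w_k\|_{\infty,2/\theta}\leq C2^{-k(1-\theta)(N-n/2)}B
\leq C2^{-k/2}B,
$$
and the sum of these terms is bounded by $C$.
\end{proof}

\section{Proof of Theorem \protect{\ref{thm:main}}}
If the theorem fails, then $\omega\in L^1([0,T);L^\infty)$, and one of the
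following holds:
\begin{subequations}
\begin{align}
&\omega\in L^q([0,T);L^\infty)\quad\text{for some }q\in(1,\infty),
\label{eq:hypq}\\
&u\in L^\infty([0,T);C^\alpha_x)\quad\text{for some }\alpha\in(0,1).
\label{eq:hypa}
\end{align}
\end{subequations}
In case \eqref{eq:hypq} put $\alpha=(q-1)/(q+1)$. In both cases put
$\sigma=\alpha/4$ and fix an integer
\begin{equation}\label{eq:m}
m\geq16n/\sigma .
\end{equation}
Let $\eps>0$ be a small number depending only on $n,m,\sigma$, to be chosen
below, and take $t_0<T$ with
\begin{equation}\label{eq:eps}
\int_{t_0}^T\|\omega\|_{L^\infty}\,dt\leq\eps .
\end{equation}
For $t_1\in[(t_0+T)/2,T)$ let $J=[t_0,t_1]$, and define $\lambda\geq2$ by
\begin{equation}\label{eq:lambda}
\lambda^m=2^m+\sum_{|\beta|=m}\|\partial^\beta Y\|_{\infty,2}.
\end{equation}
We will bound $\lambda$ independently of $t_1$.

All estimates below are on $J\times\R^n$. The letter $C$ denotes constants
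depending only on $n$ and $m$. We write $A\lesssim B$ if $A\leq C_1B$, where
$C_1$ may depend on the solution and on the choices above, but not on $t_1$.
Finally,
$$
A\lsa B\qquad\text{means}\qquad A\lesssim\lambda^{C\eps}B .
$$
Note that $\log\lambda\lsa1$.

\subsection{The blowup scale}
We first show that the time derivatives of the rotation are negligible at the
scale $\lambda^{-1}$. Conservation of energy and Lemma \ref{lem:interp}(a), with
$\rho=\lambda^{-1}$, give
\begin{equation}\label{eq:L2}
\|\partial^\beta Y\|_{\infty,2}\lesssim\lambda^{|\beta|},\qquad|\beta|\leq m .
\end{equation}
By Sobolev embedding, $|\nabla^2u|\lesssim\lambda^C$. Let $P_k$, $k\geq1$, be the
Littlewood--Paley projections in $x$. Since $\Div u=0$, we have
$\|P_ku\|_{L^\infty}\leq C2^{-k}\|\omega\|_{L^\infty}$. As in \cite{BKM}, it
follows that for every integer $K\geq1$,
$$
\|\nabla u\|_{L^\infty}\leq C\big(\|u\|_{L^2}+K\|\omega\|_{L^\infty}
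+2^{-K}\|\nabla^2u\|_{L^\infty}\big).
$$
Taking $K$ of size $C\log\lambda$ and using \eqref{eq:eps}, we get
\begin{equation}\label{eq:log}
\|V_0\|_{1,\infty}\leq C_1+C\eps\log\lambda .
\end{equation}
Since $\partial_tF=V_0F$, this implies
\begin{equation}\label{eq:F}
|F|+|F^{-1}|\lsa1,\qquad\|\partial_tF\|_{1,\infty}\lsa1 .
\end{equation}

We claim that in both cases
\begin{equation}\label{eq:holder}
\sup_{t\in J}\|u(t)\|_{C^\alpha_x}\lsa1 .
\end{equation}
Only case \eqref{eq:hypq} needs an argument. Let
$U=\|u\|_{\infty,\infty}+\|F\|_{\infty,\infty}\geq1$ and
$h_k(t)=\|P_ku(t)\|_{L^\infty}$. Then $\|h_k\|_{L^q(J)}\lesssim2^{-k}$. By
\eqref{eq:euler}, the time derivative of $P_ku$ at fixed $x$ is
$P_k(1-\Pi)\Div(FF^T-u\otimes u)$, so $h_k$ is Lipschitz with constant
$C2^kU^2$. If $H_k=\max_Jh_k$, it follows that $h_k\geq H_k/2$ on an interval of
length $\gtrsim\min(1,2^{-k}U^{-2}H_k)$. Therefore
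$$
H_k\lesssim2^{-k}+\big(2^{-kq}\,2^kU^2\big)^{1/(q+1)}
\lesssim2^{-k\alpha}U^{1-\alpha}.
$$
The low frequencies are bounded by the energy, so
$\|u\|_{C^\alpha_x}\lesssim U^{1-\alpha}$. In particular
$U\lesssim U^{1-\alpha}+\|F\|_{\infty,\infty}$. Hence
$U\lesssim\|F\|_{\infty,\infty}\lsa1$, and \eqref{eq:holder} follows.

We now know that $|Y|\lsa1$. Put $\Lambda=\lambda^{m/(m-n)}$. Lemma
\ref{lem:interp}(b) gives
\begin{equation}\label{eq:sup}
|\partial^\beta Y|\lsa\Lambda^{|\beta|},\qquad|\beta|\leq3 ,
\end{equation}
and so $|\nabla^2u|\lsa\Lambda^2$ and $|\partial_t^2\omega|\lsa\Lambda^3$. By
\eqref{eq:holder} and Taylor's formula in $x$, we have
$|\nabla u|\lsa\rho^{\alpha-1}+\rho\Lambda^2$ for any $\rho>0$. The choice
$\rho=\Lambda^{-1-\alpha/2}$ gives $|\omega|\lsa\Lambda^{1-2\sigma}$. Landau's
inequality in $t$, at fixed $y$, then gives
$$
|\partial_t\omega|\lesssim\|\omega\|_{\infty,\infty}
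+\big(\|\omega\|_{\infty,\infty}\|\partial_t^2\omega\|_{\infty,\infty}\big)^{1/2}
\lsa\Lambda^{2-\sigma}.
$$
From \eqref{eq:L2} and \eqref{eq:sup} we also have
$\|\omega\|_{\infty,2}\lsa\Lambda$ and
$\|\partial_t\omega\|_{\infty,2}\lsa\Lambda^2$. Since $m\geq8$, H\"older's
inequality yields
\begin{equation}\label{eq:slow}
\|\omega\|_{\infty,m}+\|\partial_t\omega\|_{\infty,m/2}^{1/2}
\lsa\Lambda^{1-\sigma/4}.
\end{equation}

\subsection{The static equation}
Define
$$
\psi(t,y)=\int_{t_0}^t\omega(s,y)\,ds,\qquad g_k=\partial_k\psi-\Omega_k .
$$
By \eqref{eq:eps}, $|\psi|\leq\eps$. By \eqref{eq:curl},
\begin{equation}\label{eq:g}
\|g(t)\|_{L^m}\leq C\|V(t_0)\|_{L^m}
+C\int_{t_0}^t\|V_0\|_{L^\infty}\|V\|_{L^m}\,ds .
\end{equation}
By \eqref{eq:div}, at each time $\psi$ solves
$$
\Delta\psi=\sum_k\partial_kg_k+h,\qquad|h|\leq|\partial_t\omega|+C|V|^2 .
$$
We apply \eqref{eq:CZ} and Lemma \ref{lem:static}, with $r=m$, and get
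\begin{align*}
\|V\|_{L^m}&\leq C\big(\|\omega\|_{L^m}+\|g\|_{L^m}+\|D\psi\|_{L^m}\big)\\
&\leq C\big(\|\omega\|_{L^m}+\|g\|_{L^m}\big)
+C\eps^{1/2}\big(\|\partial_t\omega\|_{L^{m/2}}^{1/2}+\|V\|_{L^m}\big).
\end{align*}
The first line uses an elliptic estimate in $x$, and the second uses one in $y$.
Only $L^m$ norms pass between them, which is why the constants do not depend on
$F$.

We require $\eps$ to be so small that $C\eps^{1/2}\leq1/2$, and absorb the last
term. Then \eqref{eq:g}, Gronwall's inequality, \eqref{eq:log} and
\eqref{eq:slow} give
$$
\|V\|_{\infty,m}\lsa\Lambda^{1-\sigma/4}.
$$
We have $\partial_\mu F=V_\mu F$, $Du=\partial_tF$ and $\partial_tu=\Delta X+f$.
In view of \eqref{eq:f}, the same bound therefore holds for $\partial Y$.
Averaging over a ball of radius $\rho$ in $y$ and using \eqref{eq:sup}, we find
$$
|\partial Y|\lsa\rho\Lambda^2+\rho^{-n/m}\Lambda^{1-\sigma/4}.
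$$
Take $\rho=\Lambda^{-1-\sigma/8}$. By \eqref{eq:m} we have
$\rho^{-n/m}\leq\Lambda^{\sigma/8}$ and
$1-\sigma/8\leq(1-\sigma/16)(1-n/m)$. We conclude that
\begin{equation}\label{eq:flat}
|\partial Y|\lsa\Lambda^{1-\sigma/8}\leq\lambda^{1-\sigma/16}.
\end{equation}
For small $\eps$, this says that the rescaled solution
$\lambda X(t/\lambda,y/\lambda)$ is almost affine: its second derivatives are
bounded by a negative power of $\lambda$.

\subsection{The pressure}
We use \eqref{eq:flat} to show that the derivatives of $f$ are smaller than their
order suggests. For $1\leq j\leq m$ let $\theta_j=(j-1)/(m-1)$, and define
\begin{align*}
\langle w\rangle_j&=\lambda^{-j}\|w\|_{\infty,2/\theta_j},\\
[w]_j&=\sup_{\theta_j\leq\theta\leq1}\lambda^{-j}\|w\|_{\infty,2/\theta},\\
\{w\}_j&=\max\Big([w]_j,\ \sup_{\theta_j\leq\theta\leq1}
\lambda^{1-\theta-j}\|w\|_{1/(1-\theta),\,2/\theta}\Big).
\end{align*}
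The last norm also records integrability in time. We have the product rules
\begin{subequations}
\begin{align}
[vw]_{i+j}&\leq[v]_i\langle w\rangle_j,\quad
\{vw\}_{i+j}\leq\{v\}_i\langle w\rangle_j,&&i+j\leq m,\label{eq:prod1}\\
\|vw\|_{1,2}&\leq\lambda^{i+j-1}\{v\}_i\{w\}_j,&&i+j\leq m+1 .\label{eq:prod2}
\end{align}
\end{subequations}
To see \eqref{eq:prod1}, let $\theta_{i+j}\leq\theta\leq1$ and
$\theta'=\theta-\theta_j\in[\theta_i,1]$. H\"older's inequality gives the first
rule, and it also gives
$$
\|vw\|_{s,2/\theta}\leq\lambda^{i+j-1/s}\{v\}_i\langle w\rangle_j
$$
for $1/s=0$ and $1/s=1-\theta'$. The same bound then holds for the intermediate
value $1/s=1-\theta$. For \eqref{eq:prod2}, note that $\theta_i+\theta_j\leq1$,
and use $\theta=\theta_i$ for $v$ and $\theta=1-\theta_i$ for $w$.

Apply Lemma \ref{lem:interp}(c) with $N=m-1$ and $B=C_1\lambda^m$. We take first
$w=\partial Y$, $s=\infty$, using \eqref{eq:flat}, and then $w=\partial_tF$,
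$s=1$, using \eqref{eq:F}. As $m\theta_j=j-1+\theta_j$, we get for $|\beta|=j$
and $|\gamma|=j-1$,
$$
\|\partial^\beta Y\|_{\infty,2/\theta_j}\lsa\lambda^{j-(1-\theta_j)\sigma/16},
\qquad
\|\partial^\gamma\partial_tF\|_{1/(1-\theta_j),\,2/\theta_j}
\lsa\lambda^{j-1+\theta_j}.
$$
The case $\theta=1$ of our norms is covered by \eqref{eq:L2}, and the
intermediate values of $\theta$ by H\"older's inequality. With
$$
\eta=\lambda^{-\sigma/(16(m-1))},
$$
we have thus shown, for $\beta,\gamma$ as above, that
\begin{equation}\label{eq:factors}
[\partial^\beta Y]_j+\{\partial^\gamma\partial_tF\}_j\lsa1\quad(j\leq m),\qquad
\langle\partial^\beta Y\rangle_j\lsa\eta\quad(j\leq m-1).
\end{equation}

A \emph{monomial of order $j$} is a polynomial in $Y$ multiplied by one or more
factors $\partial^{\beta_i}Y$, with $|\beta_i|\geq1$ and $\sum|\beta_i|=j$. We
call it \emph{nonlinear} if there are at least two such factors, and
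\emph{kinetic} if one of them is a component of some $\partial^\gamma\partial_tF$.
By \eqref{eq:prod1} and \eqref{eq:factors}, a monomial $w$ of order $j\leq m$
satisfies
\begin{equation}\label{eq:mono}
[w]_j\lsa1,\qquad\text{and}\qquad\{w\}_j\lsa1\quad\text{if $w$ is kinetic}.
\end{equation}
If $w$ is nonlinear, both bounds hold with $\eta$ in place of $1$. The entries of
$\nabla\partial^\gamma X=(\partial^\gamma F)F^{-1}$ are sums of monomials of order
$|\gamma|$, which are kinetic if $\gamma$ contains the index $0$.

Let $1\leq|\beta|\leq m-1$, and consider the terms in \eqref{eq:fbeta}. Since
$f$ is a linear combination of components of $\partial Y$, the expression
$S_\beta$ is a sum of nonlinear monomials of order $|\beta|+1$. So is
$R_{\beta\mu\mu}$, provided that $|\gamma_1|\geq2$ in the terms of
\eqref{eq:Rdef} with $l=2$. This can be arranged because $|\beta\mu\mu|\geq3$.

If $\partial^\beta=\partial_t^a$, all these monomials can be taken to be kinetic
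as well. For $S_\beta$ this is clear. In $R_{\beta\mu\mu}$ we choose $\gamma_1$ as
follows.
\begin{itemize}
\item If $l\geq3$, choose it so that one of the other blocks contains a $0$.
\item If $l=2$ and both blocks contain a $0$, take a block of maximal length.
\item Otherwise $\mu=k\geq1$, and we take $(\gamma_1,\gamma_2)=(kk,\beta)$ or
$(\beta k,k)$. The kinetic factor is $\nabla X^{(a)}$ in the first case and
$\partial_kX^{(a)}=F_k^{(a)}$ in the second.
\end{itemize}

For $j\geq2$ we have $\theta_j>0$, so $\Pi$ is bounded for the norms $[\,\cdot\,]_j$
and $\{\,\cdot\,\}_j$. Hence \eqref{eq:fbeta} and \eqref{eq:S} give
\begin{subequations}
\begin{align}
\|\partial^\beta f\|_{\infty,2}+\|\nabla\partial^\beta p\|_{\infty,2}
&\lsa\eta\lambda^m,&&|\beta|=m-1,\label{eq:ftop}\\
\{f^{(a)}\}_{a+1}&\lsa\eta,&&1\leq a\leq m-1 .\label{eq:ftime}
\end{align}
\end{subequations}
Since $X^{(a+2)}=\sum_k\partial_kF_k^{(a)}+f^{(a)}$, it follows that
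\begin{equation}\label{eq:Xtime}
\{X^{(b)}\}_{b-1}\lsa1,\qquad3\leq b\leq m+1 .
\end{equation}

\subsection{The energy estimate}
Let $\xi=X^{(m)}$. By \eqref{eq:L2} and \eqref{eq:F},
\begin{equation}\label{eq:xi}
\lambda\|\xi\|_{\infty,2}+\|\partial_t\xi\|_{\infty,2}+\|\nabla\xi\|_{\infty,2}
\lsa\lambda^m .
\end{equation}
We have $\partial_t^2\xi-\Delta\xi=f^{(m)}$, so by \eqref{eq:S},
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}\|Y^{(m)}\|_{L^2}^2=\int f^{(m)}\cdot\partial_t\xi
=I_1+I_2+I_3,
\end{equation}
where
\begin{align*}
I_1&=-\sum_{c=1}^{m-1}\binom mc\int\partial_t\xi\cdot(\nabla X^{(c)})^Tf^{(m-c)},\\
I_2&=-\int\nabla p^{(m)}\cdot\partial_t\xi,\qquad
I_3=-\int f\cdot(\partial_t\xi\cdot\nabla)\xi .
\end{align*}
We claim that for $t\in J$,
\begin{equation}\label{eq:claim}
\Big|\int_{t_0}^tI_i\,ds\Big|\lsa\eta\lambda^{2m},\qquad i=1,2,3 .
\end{equation}

For $I_1$, the estimates \eqref{eq:prod2}, \eqref{eq:mono} and \eqref{eq:ftime}
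give $\|(\nabla X^{(c)})^Tf^{(m-c)}\|_{1,2}\lsa\eta\lambda^m$, and the claim
follows from \eqref{eq:xi}.

For $I_2$, let $R=R_\beta$ with $\partial^\beta=\partial_t^{m+1}$, where now
$\gamma_1$ is a block of maximal length in every term. Then
$3\leq(m+1)/n\leq|\gamma_1|\leq m$. Using \eqref{eq:R} and the identity
$\nabla p^{(m)}=(\partial_t+V_0^T)\nabla p^{(m-1)}$, we get
$$
I_2=\int\nabla p^{(m)}\cdot R
=\frac d{dt}\int\nabla p^{(m-1)}\cdot R
-\int\nabla p^{(m-1)}\cdot(\partial_tR-V_0R).
$$
The field $R$ is a sum of monomials of order $m$, so
$\|R\|_{\infty,2}\lsa\lambda^m$. Recall that $V_0=\nabla X^{(1)}$ and
$\partial_t\nabla X^{(c)}=\nabla X^{(c+1)}-(\nabla X^{(c)})V_0$. Therefore
$\partial_tR-V_0R$ is a sum of terms $X^{(b)}*w$, where $3\leq b\leq m+1$ and $w$
is a kinetic monomial of order $m+2-b$. By \eqref{eq:prod2}, \eqref{eq:mono} and
\eqref{eq:Xtime},
$$
\|\partial_tR-V_0R\|_{1,2}\lsa\lambda^m .
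$$
Together with \eqref{eq:ftop}, this proves the claim for $I_2$.

For $I_3$, let $G=-\frac12\int f\cdot(\xi\cdot\nabla)\xi$. The vector field
$$
\nabla_j(\partial_t\xi^j\,\xi-\xi^j\,\partial_t\xi)
=(\partial_t\xi\cdot\nabla)\xi-(\xi\cdot\nabla)\partial_t\xi
+\xi\Div\partial_t\xi-\partial_t\xi\Div\xi
$$
is divergence free, and hence orthogonal to $f=-\nabla p$. Differentiating $G$,
we obtain
\begin{equation}\label{eq:I3}
\begin{split}
I_3-\frac{dG}{dt}
={}&\frac12\int f\cdot(\xi\Div\partial_t\xi-\partial_t\xi\Div\xi)\\
&+\frac12\int f^{(1)}\cdot(\xi\cdot\nabla)\xi
-\frac12\int f\cdot(V_0\xi\cdot\nabla)\xi .
\end{split}
\end{equation}
By \eqref{eq:flat} we have $|f|\lsa\eta\lambda$, and so
$|G|\lsa\eta\lambda^{2m}$. For $b=m$ and $b=m+1$, the first equality in
\eqref{eq:R} expresses $\Div X^{(b)}$ as a sum of products of two kinetic
monomials, whose orders add up to $b$. Thus \eqref{eq:prod2} gives
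$$
\|\Div\xi\|_{1,2}\lsa\lambda^{m-1},\qquad
\|\Div\partial_t\xi\|_{1,2}\lsa\lambda^m .
$$
By \eqref{eq:prod2}, \eqref{eq:ftime} and \eqref{eq:Xtime} we have
$\|f^{(1)}\otimes\xi\|_{1,2}\lsa\eta\lambda^m$, and by \eqref{eq:log} we have
$\|V_0\|_{1,\infty}\lsa1$. With \eqref{eq:xi}, these bounds show that each term
on the right of \eqref{eq:I3} has $L^1(J)$ norm $\lsa\eta\lambda^{2m}$. This
proves \eqref{eq:claim}.

Integrating \eqref{eq:energy}, we arrive at
\begin{equation}\label{eq:timeder}
\|Y^{(m)}\|_{\infty,2}\lesssim1+\lambda^{C\eps}\eta^{1/2}\lambda^m .
\end{equation}
This bounds the derivatives of $X$ of order $m+1$ with at most one space index.
Any other derivative of this order has the form
$\partial_k\partial_l\partial^\beta X$ with $|\beta|=m-1$, and
$$
\|\partial_k\partial_l\partial^\beta X\|_{L^2}\leq\|\Delta\partial^\beta X\|_{L^2}
\leq\|\partial_t^2\partial^\beta X\|_{L^2}+\|\partial^\beta f\|_{L^2}.
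$$
By \eqref{eq:ftop} and induction on the number of space indices, the bound
\eqref{eq:timeder} holds for every derivative of $Y$ of order $m$. The definition
\eqref{eq:lambda} of $\lambda$ now gives
$$
\lambda^m\lesssim1+\lambda^{m+C\eps-\sigma/(32(m-1))}.
$$
The constant $C$ depends only on $n$ and $m$, so $\eps$ can be chosen at the
outset with $C\eps<\sigma/(32(m-1))$. Then $\lambda$ is bounded independently of
$t_1$. By \eqref{eq:F} and \eqref{eq:flat}, $\nabla u$ and $\nabla F$ are bounded
on $[0,T)\times\R^n$, and the solution continues past $T$. This contradicts the
maximality of $T$, and Theorem \ref{thm:main} follows. \qed

\end{document}
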